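\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}

\title{Connectivity of 1-independent cycles and lower tails in the local lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Day, Falgas-Ravry, and Hancock studied the least probability $f_G(p)$ that a 1-independent random subgraph of $G$ is connected when every edge is open with probability at least $p$.
They determined it for paths, complete graphs, and cycles of length at most five, leaving longer cycles open.
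We determine $f_{C_n}(p)$ exactly for every $p$ and all sufficiently large $n$.
For $p\ge3/4$ and $n(1-p)\ge80$, the unique minimiser is Shearer's hard-core measure; in particular, $f_{C_n}(3/4)=(n^2-n+2)2^{-n}$.
We also show that this measure ceases to be optimal at $n(1-p)=2.5128\ldots+O(1/n)$, and we find the asymptotic minimum below this point.
The same method extends Shearer's theorem to lower tails: for $n$ events of probability at most $q$ with a dependency graph of maximum degree $\Delta\ge3$, and for $q$ up to Shearer's threshold, the hard-core measure uniquely minimises the probability that at most $j$ events occur, for every $j\le c(\Delta)nq$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A basic problem in probabilistic combinatorics is to bound the probability of an event when only marginal probabilities and a pattern of independence are known.
The local lemma of Erd\H os and Lov\'asz~\cite{EL} gives such a bound for the probability that no event in a given family occurs.
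Shearer~\cite{Shearer} found the optimal bound and an extremal measure, and Scott and Sokal~\cite{SS} developed the connection with the hard-core lattice gas.

In percolation theory, the same problem arises for 1-independent measures.
A random spanning subgraph of a graph $G$ is \emph{1-independent} if the states of any two vertex-disjoint sets of edges are independent.
Its edges are called \emph{open}, and the other edges of $G$ are \emph{closed}.
These measures occur in renormalisation arguments~\cite{BBW,LSS}, and their extremal behaviour has been studied in~\cite{BB,DFH,FP}.

For a finite graph $G$, let $f_G(p)$ be the minimum probability that the random subgraph is connected, taken over all 1-independent measures in which every edge is open with probability at least $p$.
Day, Falgas-Ravry, and Hancock~\cite{DFH} determined $f_G$ when $G$ is a path, a complete graph, or a cycle of length at most five.
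The problem for longer cycles was left open.

Cycles behave differently from paths.
A path is connected when none of its edges is closed, which is the event covered by Shearer's theorem.
A cycle is connected when \emph{at most one} edge is closed.
Making closed edges occur next to each other raises the probability that none is closed, but it can lower the probability that exactly one is closed.
An extremal measure has to balance these two effects.

For $0<q\le1/4$, put $\lambda_\pm=(1\pm\sqrt{1-4q})/2$ and
\begin{equation}\label{eq:F}
  F_n(q)=\lambda_+^n+\lambda_-^n+nq\sum_{i=0}^{n-2}\lambda_+^i\lambda_-^{n-2-i}.
\end{equation}
There is a unique 1-independent measure on $C_n$ in which every edge is closed with probability $q$ and two adjacent edges are never both closed.
We call it the \emph{hard-core measure}.
Its probability of connectivity is $F_n(q)$, as we recall in Section~\ref{sec:prelim}.
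Our main result determines $f_{C_n}(p)$ for every fixed $p<1$ and all sufficiently large $n$.

\begin{theorem}[Connectivity of long cycles]\label{thm:main}
Let $n\ge4$ and $q=1-p$.
\begin{enumerate}[label=(\roman*)]
\item If $q\le1/4$ and $nq\ge80$, then $f_{C_n}(p)=F_n(q)$, and the hard-core measure is the only minimiser.
\item If $q\ge\bigl(4\cos^2\frac{\pi}{\lfloor n/2\rfloor+2}\bigr)^{-1}$, then $f_{C_n}(p)=0$.
In particular, this holds for every fixed $p<3/4$ once $n$ is large.
\end{enumerate}
\end{theorem}

Part (ii) is a short consequence of the known extremal measure for paths, so the content of the theorem lies in part (i).
That part includes the critical value $p=3/4$, where it gives
\[
  f_{C_n}(3/4)=\frac{n^2-n+2}{2^n}\qquad(n\ge320).
\]

Some lower bound on $nq$ is necessary, and our second result finds the sharp one.
Let $x_*=2.5128\ldots$ be the positive solution of $e^{x/2}=1+x$.

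\begin{theorem}\label{thm:transition}
There are constants $K$ and $n_0$ such that the following holds for $n\ge n_0$ and $3/4\le p<1$.
Write $q=1-p$ and $x=nq$.
\begin{enumerate}[label=(\roman*)]
\item If $x\ge x_*+K/n$, then $f_{C_n}(p)=F_n(q)$, and the hard-core measure is the only minimiser.
\item If $x\le x_*-K/n$, then $f_{C_n}(p)<F_n(q)$ and $f_{C_n}(p)=(1+O(1/n))e^{-x/2}$.
\end{enumerate}
\end{theorem}

These theorems do not give the exact value for every pair $(n,p)$.
Section~\ref{sec:conclusion} lists the ranges that remain.

\subsection{Extension to lower tails}

Theorem~\ref{thm:main} is a statement about the lower tail of the number of closed edges, and it has a counterpart for general dependency graphs.
Let $G$ be a graph with vertex set $V$.
Two subsets of $V$ are \emph{separated} if they are disjoint and no edge joins them.
A \emph{$(G,q)$-system} is a random set $X\subseteq V$ such that $\Prob(v\in X)\le q$ for every $v$, and $X\cap A$ and $X\cap B$ are independent whenever $A$ and $B$ are separated.
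For $U\subseteq V$, let $\Gamma[U]$ consist of $U$ and all its neighbours, and define
\begin{equation}\label{eq:Z}
  Z(U)=\sum_{\substack{I\subseteq U\\ I\text{ independent}}}(-q)^{|I|}.
\end{equation}
If $Z(U)\ge0$ for all $U$, the \emph{hard-core system} gives each independent set $T$ the probability
\begin{equation}\label{eq:w}
  w(T)=q^{|T|}Z(V\setminus\Gamma[T]).
\end{equation}
Shearer~\cite{Shearer} proved that this system minimises $\Prob(X=\emptyset)$.
He also showed that it exists for all graphs of maximum degree at most $\Delta$ precisely when
\[
  q\le q_\Delta:=\frac{(\Delta-1)^{\Delta-1}}{\Delta^\Delta}.
\]
Throughout this range, we show that it minimises the lower tail of $|X|$ up to a constant fraction of the mean.

\begin{theorem}\label{thm:tail}
For every $\Delta\ge3$ there is $c>0$ with the following property.
Let $G$ have $n$ vertices and maximum degree at most $\Delta$, let $0<q\le q_\Delta$, and let $0\le j\le cnq$.
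Then every $(G,q)$-system satisfies
\[
  \Prob(|X|\le j)\ge\sum_{\substack{T\text{ independent}\\ |T|\le j}}q^{|T|}Z(V\setminus\Gamma[T]).
\]
Equality holds only for the hard-core system.
\end{theorem}

Theorem~\ref{thm:tail} is complementary to inequalities of Suen type~\cite{Janson}, which bound lower tails from above.
It covers cycles only for $q\le q_3=4/27$, so the range $q\le1/4$ in Theorem~\ref{thm:main} needs its own argument.

\subsection{Proof strategy: three comparisons}

A system can differ from the hard-core system in two ways: a vertex may have probability less than $q$, or two adjacent vertices may belong to $X$ together.
We measure both by a nonnegative \emph{defect} $D$, which vanishes only for the hard-core system.

\paragraph{Step 1: A global gain.}
The ratio $\Prob(X\cap U=\emptyset)/Z(U)$ is nondecreasing in $U$ and multiplicative over separated sets.
This monotonicity comes from the proof of Shearer's theorem; see~\cite{Shearer,SS}.
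It implies that a defect $D$ increases the probability of avoiding most of $V$ by a factor $e^{\Omega(D)}$.
The idea that overlaps between adjacent events leave room beyond Shearer's bound also appears in the work of He, Li, and Sun~\cite{HLS}.

\paragraph{Step 2: A local loss.}
Defects can make a particular configuration $X=T$ less likely, but only those near $T$ contribute to this loss.
Averaged over sets $T$ of size $k$, the relative loss is $O(kD/(nq))$.
When $k$ is small compared with $nq$, the gain from Step 1 is larger.

\paragraph{Step 3: Large defects.}
When $D$ is comparable to $nq$, the averaging in Step 2 gives no information.
In this case the gain from Step 1 already exceeds the whole lower tail of the hard-core system.

\paragraph{Organisation.}
Section~\ref{sec:prelim} contains the basic facts on hard-core systems and proves Theorem~\ref{thm:main}(ii).
Section~\ref{sec:long} proves Theorem~\ref{thm:main}(i).
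Section~\ref{sec:transition} repeats the comparison with asymptotically sharp constants to obtain Theorem~\ref{thm:transition}.
Section~\ref{sec:tail} proves Theorem~\ref{thm:tail}, and Section~\ref{sec:conclusion} discusses the remaining cases.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hard-core systems and the ratio $R$}

For a $(G,q)$-system $X$, write
\[
  h(U)=\Prob(X\cap U=\emptyset),\qquad
  s_v=q-\Prob(v\in X),\qquad
  e_{uv}=\Prob(u,v\in X),
\]
where the last quantity is used only for adjacent $u$ and $v$.
We abbreviate $U\setminus\{v\}$ to $U-v$.
For $v\in U$,
\begin{align}
  Z(U)&=Z(U-v)-qZ(U\setminus\Gamma[v]),\label{eq:Zrec}\\
  h(U)&\ge h(U-v)-\Prob(v\in X)\,h(U\setminus\Gamma[v]).\label{eq:hrec}
\end{align}
The inequality holds because $\{v\}$ and $U\setminus\Gamma[v]$ are separated.
The next lemma and part (i) of the one after it are standard~\cite{Shearer,SS}; we include the short proofs.

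\begin{lemma}\label{lem:hardcore}
If $Z(U)\ge0$ for all $U\subseteq V$, then \eqref{eq:w} is the law of a $(G,q)$-system.
It is the only such law for which all the $s_v$ and $e_{uv}$ vanish.
\end{lemma}

\begin{proof}
We have $w(T)=\sum_{J\supseteq T}(-1)^{|J\setminus T|}q^{|J|}$, where $J$ runs over independent sets.
By inclusion--exclusion, $\sum_{T\supseteq I}w(T)$ equals $q^{|I|}$ if $I$ is independent and $0$ otherwise.
Taking $I=\emptyset$ shows that $w$ is a probability distribution.
The numbers $\Prob(I\subseteq X)$ determine the law of $X$ and factorise over separated sets, so $X$ is a $(G,q)$-system.
Any system with all $s_v=e_{uv}=0$ has the same values of $\Prob(I\subseteq X)$.
\end{proof}

When $Z(U)>0$ for all $U\subseteq V$, we set $R(U)=h(U)/Z(U)$.

\begin{lemma}\label{lem:ratio}
Suppose that $Z(U)>0$ for all $U\subseteq V$.
\begin{enumerate}[label=(\roman*)]
\item If $U'\subseteq U$, then $R(U)\ge R(U')\ge1$.
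\item If $A$ and $B$ are separated, then $R(A\cup B)=R(A)R(B)$.
\item We have $\log R(\{v\})\ge s_v$, and $\log R(\{u,v\})\ge s_u+s_v+e_{uv}$ for adjacent $u,v$.
\end{enumerate}
In particular, $R(V)=1$ only for the hard-core system.
\end{lemma}

\begin{proof}
For (i), use induction on $|U|$, starting from $R(\emptyset)=1$.
Since $R(U\setminus\Gamma[v])\le R(U-v)$, \eqref{eq:Zrec} and \eqref{eq:hrec} give $h(U)\ge R(U-v)Z(U)$.
Part (ii) holds because both $h$ and $Z$ factorise.
For (iii), note that
\[
  \log R(U)\ge1-\frac{Z(U)}{h(U)}\ge h(U)-Z(U).
\]
The last difference equals $s_v$ for $U=\{v\}$ and $s_u+s_v+e_{uv}$ for $U=\{u,v\}$.
The final assertion follows from (i), (iii), and Lemma~\ref{lem:hardcore}.
\end{proof}

\subsection{Paths and cycles}\label{subsec:cycles}

Label the edges of $C_n$ by $\Z_n$ in cyclic order, and let $X\subseteq\Z_n$ be the set of closed edges.
The measures in the definition of $f_{C_n}(p)$ are exactly the $(C_n,q)$-systems with $q=1-p$.
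The random subgraph is connected if and only if $|X|\le1$.

An \emph{arc} is a set of at most $n-1$ consecutive elements of $\Z_n$.
Let $z_k$ be the value of $Z$ on an arc of size $k$, with $z_{-1}=z_0=1$.
Then $z_k=z_{k-1}-qz_{k-2}$.
For $q\le1/4$, this gives
\begin{equation}\label{eq:z}
  z_k=\sum_{i=0}^{k+1}\lambda_+^i\lambda_-^{k+1-i}\ge\frac{z_{k-1}}2,
  \qquad
  Z(\Z_n)=z_{n-1}-qz_{n-3}=\lambda_+^n+\lambda_-^n.
\end{equation}
Every proper subset of $\Z_n$ is a union of separated arcs, so $Z$ is positive on all sets.
By \eqref{eq:w}, the hard-core system has $|X|\le1$ with probability
\begin{equation}\label{eq:F2}
  Z(\Z_n)+nqz_{n-3}=z_{n-1}+(n-1)qz_{n-3}=F_n(q).
\end{equation}
Lemma~\ref{lem:ratio}(i) and \eqref{eq:z} also show that, for every system with $q\le1/4$,
\begin{equation}\label{eq:half}
  h(U)\ge\tfrac12h(U-v)
  \qquad\text{if $v\in U$ has at most one neighbour in $U$.}
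\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Put $k=\lfloor n/2\rfloor$, $\varphi=\pi/(k+2)$, and $q_0=1/(4\cos^2\varphi)$.
With $q_0$ in place of $q$, the recurrence gives
\[
  z_\ell=q_0^{(\ell+1)/2}\,\frac{\sin((\ell+2)\varphi)}{\sin\varphi}.
\]
Thus $z_\ell>0$ for $\ell<k$ and $z_k=0$.
By Lemma~\ref{lem:hardcore}, the hard-core system on an arc of size $k$ exists and is almost surely nonempty.
Place independent copies of it on two disjoint arcs, and leave any remaining edge open.
For $q\ge q_0$, this is a $(C_n,q)$-system with $|X|\ge2$ almost surely.
\end{proof}

\section{Long cycles}\label{sec:long}

In this section we prove Theorem~\ref{thm:main}(i).
Fix a $(C_n,q)$-system with $q\le1/4$ and $x=nq\ge80$, so that $n\ge320$.
Write $e_i=e_{i,i+1}$, and define
\[
  \delta_i=s_i+s_{i+1}+e_i,\qquad
  D=\sum_{i\in\Z_n}\delta_i,\qquad
  I_i=\Z_n\setminus\{i-1,i,i+1\}.
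\]
We first quantify the gain caused by the defect.

\begin{lemma}\label{lem:gain}
Every arc $I$ satisfies
\[
  \log R(I)\ge\frac13\sum_{i:\,\{i,i+1\}\subseteq I}\delta_i.
\]
\end{lemma}

\begin{proof}
Split the pairs $\{i,i+1\}\subseteq I$ into three classes according to their position in $I$ modulo $3$.
Distinct pairs in one class are separated.
By Lemma~\ref{lem:ratio}, $\log R(I)$ is at least the sum of the $\delta_i$ over any one class.
Now average over the three classes.
\end{proof}

The next lemma compares this gain with the loss in the probability of having exactly one closed edge.

\begin{lemma}\label{lem:one}
With $t=D/3$, we have $\Prob(|X|=1)\ge z_{n-3}\,e^t(x-13t)$.
\end{lemma}

\begin{proof}
The event that $i\in X$ and $X\cap I_i=\emptyset$ has probability $(q-s_i)h(I_i)$.
On this event, $X=\{i\}$ unless $i-1$ or $i+1$ also belongs to $X$.
The sets $\{i,i+1\}$ and $I_i-(i+2)$ are separated, so \eqref{eq:half} gives
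\[
  \Prob(i,i+1\in X,\ X\cap I_i=\emptyset)
  \le e_i\,h\bigl(I_i-(i+2)\bigr)\le2e_i\,h(I_i).
\]
The corresponding probability for $i-1$ is at most $2e_{i-1}h(I_i)$.
Therefore,
\[
  \Prob(X=\{i\})\ge h(I_i)\max\{q-2\delta_{i-1}-2\delta_i,\,0\}.
\]
By Lemma~\ref{lem:gain}, $h(I_i)\ge z_{n-3}e^{t-u_i}$, where $u_i=(\delta_{i-2}+\delta_{i-1}+\delta_i+\delta_{i+1})/3$.
We now use the elementary inequality
\begin{equation}\label{eq:elementary}
  \max\{a,0\}\,e^{-u}\ge a-qu\qquad(a\le q,\ u\ge0).
\end{equation}
It yields $\Prob(X=\{i\})\ge z_{n-3}e^t(q-2\delta_{i-1}-2\delta_i-qu_i)$.
The sum of the brackets over $i$ is $x-12t-4qt$, which is at least $x-13t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
If $D=0$, then the system is the hard-core system and $\Prob(|X|\le1)=F_n(q)$.
We show that $\Prob(|X|\le1)>F_n(q)$ whenever $t=D/3>0$.

First suppose that $t\le(x-1)/13$.
The function $\tau\mapsto\tau+\log(x-13\tau)$ is concave on $[0,(x-1)/13]$.
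Its values at the two endpoints are $\log x$ and $(x-1)/13$, and the second is larger because $x\ge80$.
Hence $e^t(x-13t)>x$.
Lemma~\ref{lem:one} gives $\Prob(|X|=1)>xz_{n-3}$, while Lemma~\ref{lem:ratio}(i) gives $\Prob(X=\emptyset)\ge Z(\Z_n)$.
The claim follows from \eqref{eq:F2}.

Now suppose that $t>(x-1)/13$.
Choose $i$ with $\delta_{i-1}+\delta_i\le2D/n$.
Lemma~\ref{lem:gain} and $n\ge320$ give
\[
  \Prob(|X|\le1)\ge h(\Z_n-i)\ge z_{n-1}e^{(1-2/n)t}\ge z_{n-1}e^{(x-1)/13.1}.
\]
On the other hand, \eqref{eq:z} and \eqref{eq:F2} give $F_n(q)\le z_{n-1}(1+4x)$.
At $x=80$ we have $(x-1)/13.1>6>\log(1+4x)$, and the difference between the two outer expressions increases for $x\ge80$.
This completes the proof.
\end{proof}

\section{The transition at $nq=x_*$}\label{sec:transition}

The constants lost in Section~\ref{sec:long} can be recovered when $q$ is small.
To do this, we count only the pairs of closed edges that cause the loss in Lemma~\ref{lem:one}.

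Throughout this section, $n\ge5$ and $0<q\le1/16$.
Let $H=h(\Z_n)$, which is positive by Lemma~\ref{lem:ratio}(i), and define
\[
  \beta_i=\frac{\Prob(X=\{i,i+1\})+\Prob(X=\{i,i+1,i+2\})}{H},
  \qquad y_i=s_i+\beta_i,\qquad y=\sum_{i\in\Z_n}y_i.
\]
Applying \eqref{eq:half} to the neighbours of $v$ gives $h(U-v)\ge h(U\setminus\Gamma[v])/4$.
Thus \eqref{eq:hrec} implies
\begin{equation}\label{eq:small}
  h(U)\ge(1-4q)h(U-v)\qquad\text{for all }v\in U\subseteq\Z_n.
\end{equation}

\subsection{A sharp comparison}

\begin{lemma}\label{lem:sharpgain}
Every arc $I$ satisfies
\[
  \log R(I)\ge(1-8q)\sum_{i:\,\{i,i+1\}\subseteq I}y_i.
\]
\end{lemma}

\begin{proof}
Consider an arc $J=\{a,\ldots,b\}$ with at least two elements.
Put $J'=J-b$ and $J''=J'-(b-1)$.
Since $\{b\}$ and $J''$ are separated,
\begin{equation}\label{eq:exact}
  h(J)=h(J')-(q-s_b)h(J'')+r,
  \qquad r=\Prob(X\cap J''=\emptyset,\ b-1,b\in X).
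\end{equation}
Let $L=\Z_n\setminus\Gamma[J]$, which may be empty.
Both configurations counted by $\beta_{b-1}$ belong to the event defining $r$, and both avoid $L$.
As $J$ and $L$ are separated, we obtain $\beta_{b-1}H\le r\,h(L)$.
The set $J\cup L$ omits at most two elements, so \eqref{eq:small} gives
\[
  h(J)h(L)=h(J\cup L)\le(1-4q)^{-2}H.
\]
It follows that $r\ge(1-8q)\beta_{b-1}h(J)$.

By Lemma~\ref{lem:ratio}(i), $h(J')-qh(J'')\ge R(J')Z(J)$.
We also have $h(J'')\ge h(J)$.
Substituting these bounds in \eqref{eq:exact} and dividing by $Z(J)$ gives
\[
  R(J)\bigl(1-s_b-(1-8q)\beta_{b-1}\bigr)\ge R(J').
\]
Hence $\log R(J)\ge\log R(J')+s_b+(1-8q)\beta_{b-1}$.
The lemma follows by adding the elements of $I$ one at a time, starting from $\log R(\{a\})\ge s_a$.
\end{proof}

\begin{proposition}\label{prop:sharp}
Put $x=nq$, $\gamma=(1-8q)(1-2/n)$, and $\kappa=2+4q$.
Every $(C_n,q)$-system satisfies
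\[
  \Prob(|X|\le1)\ge\min\bigl\{F_n(q),\ Z(\Z_n)e^{\gamma x/\kappa}\bigr\}.
\]
If $Z(\Z_n)e^{\gamma x/\kappa}>F_n(q)$, then equality holds only for the hard-core system.
\end{proposition}

\begin{proof}
Choose $i$ with $y_{i-1}+y_i\le2y/n$.
Lemmas~\ref{lem:ratio}(i) and~\ref{lem:sharpgain} give
\begin{equation}\label{eq:zero}
  H\ge Z(\Z_n)R(\Z_n-i)\ge Z(\Z_n)e^{\gamma y}.
\end{equation}

Now let $i$ be arbitrary, and let $I_i$ be as in Section~\ref{sec:long}.
If $i\in X$ and $X\cap I_i=\emptyset$, then $X$ is one of $\{i\}$, $\{i-1,i\}$, $\{i-1,i,i+1\}$, and $\{i,i+1\}$.
The last three configurations have total probability at most $(\beta_{i-1}+\beta_i)H$.
Since $H\le h(I_i)$,
\[
  \Prob(X=\{i\})\ge h(I_i)\max\{q-s_i-\beta_{i-1}-\beta_i,\,0\}.
\]
By Lemma~\ref{lem:sharpgain}, $h(I_i)\ge z_{n-3}e^{\gamma y-u_i}$, where now $u_i=y_{i-2}+y_{i-1}+y_i+y_{i+1}$.
Applying \eqref{eq:elementary} and summing over $i$, we obtain
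\begin{equation}\label{eq:onesharp}
  \Prob(|X|=1)\ge z_{n-3}e^{\gamma y}\max\{x-\kappa y,\,0\}.
\end{equation}

Thus $\Prob(|X|\le1)\ge\Phi(y)$, where
\[
  \Phi(\tau)=e^{\gamma\tau}\bigl(Z(\Z_n)+z_{n-3}\max\{x-\kappa\tau,\,0\}\bigr).
\]
The function $\log\Phi$ is concave on $[0,x/\kappa]$ and increasing on $[x/\kappa,\infty)$.
Since $\Phi(0)=F_n(q)$ and $\Phi(x/\kappa)=Z(\Z_n)e^{\gamma x/\kappa}$, the inequality follows.

If $\Phi(x/\kappa)>\Phi(0)$, then $\Phi(\tau)>\Phi(0)$ for every $\tau>0$.
Equality then forces $y=0$ and equality in \eqref{eq:zero}.
This means that $R(\Z_n)=1$, so the system is the hard-core system by Lemma~\ref{lem:ratio}.
\end{proof}

\subsection{Location of the transition}

\begin{proof}[Proof of Theorem~\ref{thm:transition}]
By Theorem~\ref{thm:main}(i), we may assume that $x\le80$.
For large $n$, Proposition~\ref{prop:sharp} then applies.

For an upper bound, we use the standard measure induced by site percolation.
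Keep each vertex of $C_n$ independently with probability $\sqrt p$, and declare an edge open when both its ends are kept.
This measure is 1-independent, and it gives a connected graph exactly when every vertex is kept.
Hence $f_{C_n}(p)\le p^{n/2}$.

We have $\lambda_+=1-q+O(q^2)$ and $\lambda_-=O(q)$.
Uniformly for $0<x\le80$, both $Z(\Z_n)$ and $z_{n-3}$ therefore equal $(1+O(1/n))e^{-x}$, and
\begin{equation}\label{eq:asymptotics}
\begin{aligned}
  F_n(q)&=(1+O(1/n))(1+x)e^{-x},\\
  Z(\Z_n)e^{\gamma x/\kappa}&=(1+O(1/n))e^{-x/2},\\
  p^{n/2}&=(1+O(1/n))e^{-x/2}.
\end{aligned}
\end{equation}
The function $g(x)=x/2-\log(1+x)$ is convex, vanishes at $0$ and $x_*$, and has $g'(x_*)>0$.

If $x\ge x_*+K/n$, then $g(x)\ge g'(x_*)K/n$.
For large $K$, \eqref{eq:asymptotics} gives $Z(\Z_n)e^{\gamma x/\kappa}>F_n(q)$.
Part (i) now follows from Proposition~\ref{prop:sharp}.

If $x\le x_*$, then $e^{-x/2}\le(1+x)e^{-x}$.
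Proposition~\ref{prop:sharp} and the upper bound $p^{n/2}$ give the asymptotic formula in (ii).
It remains to check that $p^{n/2}<F_n(q)$ for $x\le x_*-K/n$.
On $[1/2,x_*]$, convexity bounds $g(x)$ above by a negative multiple of $x_*-x$.
So \eqref{eq:asymptotics} settles the case $x\ge1/2$ when $K$ is large.
For $0<x\le1/2$, the hard-core system satisfies $\Prob(|X|\ge2)\le\E\binom{|X|}2\le x^2/2$, and hence
\[
  F_n(q)\ge1-\frac{x^2}2>1-\frac x2+\frac{x^2}8\ge e^{-x/2}\ge p^{n/2}.\qedhere
\]
\end{proof}

\section{Lower tails for graphs of bounded degree}\label{sec:tail}

We now prove Theorem~\ref{thm:tail}.
Fix $\Delta\ge3$, a graph $G$ with $n$ vertices and maximum degree at most $\Delta$, a number $0<q\le q_\Delta$, and a $(G,q)$-system $X$.
In this section the defects are
\[
  \delta_v=s_v+\sum_{u\sim v}e_{uv},\qquad D=\sum_{v\in V}\delta_v.
\]
We first bound $\Prob(X=T)$ from below for each independent set $T$, and then average over all $T$ of a given size.

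\subsection{A local lemma with rare events}

Conditioning on $T\subseteq X$ creates new dependencies among the neighbours of $T$.
The following variant of Shearer's induction allows for this.

\begin{lemma}\label{lem:rare}
Let $G'$ be a graph whose vertices carry weights $a_v\ge0$ and are of two types.
An \emph{ordinary} vertex has degree at most $\Delta$ and $a_v\le q_\Delta$.
A \emph{special} vertex has degree at most $\Delta^2$ and $a_v\le2^{-\Delta^2}/\Delta$.
Suppose that a set function $\phi$ satisfies $\phi(\emptyset)=1$ and
\[
  \phi(U)\ge\phi(U-v)-a_v\,\phi(U\setminus\Gamma_{G'}[v])\qquad(v\in U).
\]
Then $\phi(U)\ge\phi(U-v)/2>0$ for all $v\in U$.
If $v$ is special, then also $\phi(U)\ge(1-2^{\Delta^2}a_v)\phi(U-v)$.
\end{lemma}

\begin{proof}
We use induction on $|U|$, adding the assertion that $\phi(U)\ge(1-1/\Delta)\phi(U-v)$ if $v$ is special, or if $v$ is ordinary and has at most $\Delta-1$ neighbours in $U$.

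Suppose that $v$ is ordinary and has $d$ neighbours in $U$.
Delete these neighbours from $U-v$ one at a time.
Each of them is special or has at most $\Delta-1$ neighbours in the current set, since $v$ is absent.
Thus $\phi(U-v)\ge(1-1/\Delta)^d\phi(U\setminus\Gamma_{G'}[v])$, and
\[
  1-\frac{\phi(U)}{\phi(U-v)}\le q_\Delta\Bigl(1-\frac1\Delta\Bigr)^{-d}
  =\frac1\Delta\Bigl(1-\frac1\Delta\Bigr)^{\Delta-1-d}.
\]
This is at most $1/\Delta$ for $d\le\Delta-1$, and it equals $1/(\Delta-1)\le1/2$ for $d=\Delta$.
If $v$ is special, the same deletion with ratios at least $1/2$ bounds the left-hand side by $2^{\Delta^2}a_v\le1/\Delta$.
\end{proof}

Taking $G'=G$ and $\phi=Z$, and using \eqref{eq:Zrec}, we obtain
\begin{equation}\label{eq:Zratio}
  0<\tfrac12Z(U-v)\le Z(U)\le Z(U-v)\qquad(v\in U).
\end{equation}
In particular, Lemma~\ref{lem:ratio} applies.

\subsection{The probability of one configuration}

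Put $c_1=1/\bigl((\Delta+1)(\Delta^3+1)\bigr)$.

\begin{lemma}\label{lem:generalgain}
Every $U\subseteq V$ satisfies
\[
  \log R(U)\ge c_1\sum_{v:\,\Gamma[v]\subseteq U}\delta_v.
\]
\end{lemma}

\begin{proof}
The defect $\delta_v$ has at most $\Delta+1$ terms, and each is at most $\log R(\Gamma[v])$ by Lemma~\ref{lem:ratio}.
Colour $V$ greedily with $\Delta^3+1$ colours so that vertices of the same colour are at distance at least $4$.
The sets $\Gamma[v]$ within one colour class are separated.
Apply Lemma~\ref{lem:ratio}(i) and (ii) to each class, and average over the classes.
\end{proof}

We record the possible losses in a list $\mathcal A$ of pairs $(A,\pi)$, where $A\subseteq V$ is nonempty and $\pi\in[0,1]$ is called its \emph{penalty}.
Let $d_t$ be the sum of the $\delta_v$ over all $v$ at distance at most $2$ from $t$, and let $M=\Delta\,2^{\Delta^2+\Delta}$.
The list has the following entries:
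\begin{itemize}
\item for each vertex $t$, the set $\{t\}$ with penalty $\pi_t=\min\{1,\ 2s_t/q+d_t\}$;
\item for each vertex $v$ and each nonempty set $A$ of neighbours of $v$, the set $A$ with penalty $\pi_{v,A}=\min\{1,\ M\delta_vq^{-|A|}\}$.
\end{itemize}
The same set may occur in several entries.
Any two vertices of a listed set are at distance at most $2$.
Since a ball of radius $2$ has at most $\Delta^2+1$ vertices,
\begin{equation}\label{eq:budget}
  \sum_{(A,\pi)\in\mathcal A}\pi\,q^{|A|}\le BD,
  \qquad B=\Delta^2+3+2^\Delta M.
\end{equation}

\begin{lemma}\label{lem:configuration}
Every independent set $T$ satisfies
\[
  \Prob(X=T)\ge e^{c_1D}\,w(T)\prod_{(A,\pi)\in\mathcal A:\,A\subseteq T}(1-\pi).
\]
\end{lemma}

\begin{proof}
We may assume that every penalty in the product is less than $1$.
In particular, $\Prob(t\in X)>q/2$ for all $t\in T$.
Let $\Prob'$ denote probability conditional on $T\subseteq X$, and let $h'(U)=\Prob'(X\cap U=\emptyset)$.
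Put $S=V\setminus\Gamma[T]$.

Form $G'$ from $G-T$ by joining any two vertices with a common neighbour in $T$.
If $U_1$ and $U_2$ are separated in $G'$, let $T_1$ be the set of vertices of $T$ with a neighbour in $U_1$.
Then $U_1\cup T_1$ and $U_2\cup(T\setminus T_1)$ are separated in $G$.
Hence $X\cap U_1$ and $X\cap U_2$ are independent under $\Prob'$.
It follows that $h'$ satisfies the recursive inequality in Lemma~\ref{lem:rare} with $a_v=\Prob'(v\in X)$.

Vertices of $S$ have degree at most $\Delta$ in $G'$ and satisfy $a_v\le q$, so they are ordinary.
A vertex $v\in\Gamma[T]\setminus T$ has degree at most $\Delta^2$ in $G'$.
If $T_v$ is its set of neighbours in $T$, then
\[
  a_v=\frac{\Prob(\{v\}\cup T_v\subseteq X)}{\prod_{t\in T_v}\Prob(t\in X)}
  \le\delta_v\Bigl(\frac2q\Bigr)^{|T_v|}
  \le\frac{\pi_{v,T_v}}{\Delta\,2^{\Delta^2}}.
\]
Thus $v$ is special.
Adding the special vertices to $S$ one at a time, and noting that $h'(S)=h(S)$, we obtain
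\[
  \Prob(X=T)=h'(V\setminus T)\prod_{t\in T}(q-s_t)
  \ge h(S)\prod_{t\in T}(q-s_t)\prod_{v\in\Gamma[T]\setminus T}(1-\pi_{v,T_v}).
\]
If $\Gamma[v]\not\subseteq S$, then $v$ is at distance at most $2$ from $T$.
Lemma~\ref{lem:generalgain} therefore gives
\[
  h(S)\ge Z(S)\,e^{c_1D}\prod_{t\in T}e^{-c_1d_t}.
\]
Finally, $(q-s_t)e^{-c_1d_t}\ge q(1-\pi_t)$ and $w(T)=q^{|T|}Z(S)$.
The remaining factors in the statement are at most $1$, so the lemma follows.
\end{proof}

\subsection{Averaging over configurations}

Choose $0<c\le1$, depending only on $\Delta$, so small that $\eta=2^{\Delta+3}c$ and $c$ satisfy
\begin{equation}\label{eq:c}
  c(\Delta^2+1)\le\frac14,\qquad
  \eta\le\frac{c_1}{4B},\qquad
  c\Bigl(1+\log\frac{2^{\Delta+1}}c\Bigr)<\frac{c_1}{8B}.
\end{equation}

\begin{proposition}\label{prop:average}
If $D\le nq/(8B)$ and $k$ is an integer with $0\le k\le cnq$, then
\[
  \Prob(|X|=k)\ge e^{c_1D/2}\sum_{\substack{T\text{ independent}\\ |T|=k}}w(T).
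\]
\end{proposition}

\begin{proof}
For a sublist $\mathcal B$ of $\mathcal A$ and a set $U\subseteq V$, define
\[
  w_{\mathcal B}(T)=w(T)\prod_{(A,\pi)\in\mathcal B:\,A\subseteq T}(1-\pi),
  \qquad
  W_{\mathcal B}(U)=\sum_{\substack{T\supseteq U\text{ independent}\\ |T|=k}}w_{\mathcal B}(T).
\]
We first show, by a switching argument, that
\begin{equation}\label{eq:switch}
  W_{\mathcal B}(U)\le(\eta q)^{|U|}\,W_{\mathcal B}(\emptyset).
\end{equation}

Call a vertex $u$ \emph{good} if the penalties of all entries of $\mathcal A$ with set $\{u\}$ have sum at most $1/2$.
By \eqref{eq:budget}, at most $2BD/q\le n/4$ vertices are not good.
Fix $a\in U$, and let $T\supseteq U$ be an independent set of size $k$.
At least $3n/4-k(\Delta^2+1)\ge n/2$ good vertices $u$ are at distance at least $3$ from $T$.
For each of them, put $T'=(T-a)\cup\{u\}$.
By \eqref{eq:Zratio},
\[
  Z(V\setminus\Gamma[T'])\ge Z(V\setminus\Gamma[T-a])\ge2^{-(\Delta+1)}Z(V\setminus\Gamma[T]).
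\]
A listed set contained in $T'$ either lies in $T$ or equals $\{u\}$.
The entries with set $\{u\}$ contribute a factor of at least $1/2$.
Hence $w_{\mathcal B}(T')\ge2^{-(\Delta+2)}w_{\mathcal B}(T)$.

Each $T'$ contains $U-a$ and arises from at most $k$ pairs $(T,u)$.
Therefore,
\[
  W_{\mathcal B}(U)\le\frac{2^{\Delta+3}k}{n}\,W_{\mathcal B}(U-a)\le\eta q\,W_{\mathcal B}(U-a),
\]
and iteration gives \eqref{eq:switch}.

Now start from the empty list and insert the entries of $\mathcal A$ one at a time.
Inserting $(A,\pi)$ decreases $W_{\mathcal B}(\emptyset)$ by $\pi W_{\mathcal B}(A)$.
By \eqref{eq:switch} and $\eta\le1/2$, this multiplies it by at least
\[
  1-\eta\pi q^{|A|}\ge\exp\bigl(-2\eta\pi q^{|A|}\bigr).
\]
Using \eqref{eq:budget} and \eqref{eq:c}, we conclude that
\[
  W_{\mathcal A}(\emptyset)\ge e^{-c_1D/2}\sum_{\substack{T\text{ independent}\\ |T|=k}}w(T).
\]
Lemma~\ref{lem:configuration} gives $\Prob(|X|=k)\ge e^{c_1D}W_{\mathcal A}(\emptyset)$, which completes the proof.
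\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Let $P_j>0$ denote the right-hand side of the inequality in the theorem.
If $D\le nq/(8B)$, Proposition~\ref{prop:average} gives $\Prob(|X|\le j)\ge e^{c_1D/2}P_j$.
This exceeds $P_j$ unless $D=0$, in which case $X$ is the hard-core system.

Suppose that $D>nq/(8B)$.
By Lemma~\ref{lem:generalgain},
\[
  \Prob(|X|\le j)\ge h(V)\ge Z(V)\exp\Bigl(\frac{c_1nq}{8B}\Bigr).
\]
By \eqref{eq:Zratio}, $w(T)\le Z(V)(2^{\Delta+1}q)^{|T|}$.
With $\theta=c\,2^{-(\Delta+1)}\le1$, we obtain
\[
  \frac{P_j}{Z(V)}
  \le\sum_{k\le cnq}\frac{(2^{\Delta+1}nq)^k}{k!}
  \le\theta^{-cnq}\exp\bigl(\theta\,2^{\Delta+1}nq\bigr)
  =\exp\Bigl(cnq\Bigl(1+\log\frac{2^{\Delta+1}}c\Bigr)\Bigr).
\]
The last condition in \eqref{eq:c} now gives $\Prob(|X|\le j)>P_j$.
\end{proof}

\section{Concluding remarks and further questions}\label{sec:conclusion}

For each fixed $p$, Theorem~\ref{thm:main} settles the connectivity problem on all sufficiently long cycles.
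When $p$ is allowed to depend on $n$, two ranges remain open for large $n$.

The first is $n(1-p)<x_*+K/n$.
Here the proof of Theorem~\ref{thm:transition} gives $f_{C_n}(p)$ up to a factor $1+O(1/n)$, but we do not know the exact value or the minimisers.
The second is the window of width $\Theta(n^{-2})$ just below $3/4$ that lies between the two parts of Theorem~\ref{thm:main}.
In particular, we have not determined the largest $p$ for which $f_{C_n}(p)=0$.
The function $f_{C_n}$ is also still unknown on part of $[0,1]$ for each small $n\ge6$.

We have made no attempt to optimise the constant $c(\Delta)$ in Theorem~\ref{thm:tail}.
Theorem~\ref{thm:transition}(ii) shows that the conclusion can fail even when $j$ is below the mean: on a long cycle it fails for $j=1$ and $nq=2$.
It would be interesting to decide whether the hard-core system is optimal for all $j\le(1-\varepsilon)nq$ once $nq$ is sufficiently large in terms of $\varepsilon$ and $\Delta$.

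\begin{thebibliography}{99}

\bibitem{BB}
P.~Balister and B.~Bollob\'as.
Critical probabilities of 1-independent percolation models.
\emph{Combin. Probab. Comput.}, 21:11--22, 2012.

\bibitem{BBW}
P.~Balister, B.~Bollob\'as, and M.~Walters.
Continuum percolation with steps in the square or the disc.
\emph{Random Structures Algorithms}, 26:392--403, 2005.

\bibitem{DFH}
A.~N. Day, V.~Falgas-Ravry, and R.~Hancock.
Long paths and connectivity in 1-independent random graphs.
\emph{Random Structures Algorithms}, 57:1007--1049, 2020.

\bibitem{EL}
P.~Erd\H os and L.~Lov\'asz.
Problems and results on 3-chromatic hypergraphs and some related questions.
In \emph{Infinite and Finite Sets}, pages 609--627. North-Holland, 1975.

\bibitem{FP}
V.~Falgas-Ravry and V.~Pfenninger.
1-independent percolation on $\mathbb Z^2\times K_n$.
\emph{Random Structures Algorithms}, 62:887--910, 2023.

\bibitem{HLS}
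K.~He, Q.~Li, and X.~Sun.
Moser--Tardos algorithm: beyond Shearer's bound.
In \emph{Proceedings of the ACM--SIAM Symposium on Discrete Algorithms}, 2023.

\bibitem{Janson}
S.~Janson.
New versions of Suen's correlation inequality.
\emph{Random Structures Algorithms}, 13:467--483, 1998.

\bibitem{LSS}
T.~M. Liggett, R.~H. Schonmann, and A.~M. Stacey.
Domination by product measures.
\emph{Ann. Probab.}, 25:71--95, 1997.

\bibitem{SS}
A.~D. Scott and A.~D. Sokal.
The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma.
\emph{J. Stat. Phys.}, 118:1151--1261, 2005.

\bibitem{Shearer}
J.~B. Shearer.
On a problem of Spencer.
\emph{Combinatorica}, 5:241--245, 1985.

\end{thebibliography}

\end{document}
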